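\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}

\title{A short proof of Hilbert irreducibility for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
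We give a short and elementary proof of Javanpeykar's theorem that an abelian variety over a function field of characteristic zero acquires the weak Hilbert property over a finite extension.
\end{abstract}

\maketitle

\section{Introduction}

We show that Hilbert irreducibility for abelian varieties over function fields can be proved without any case of the geometric Bombieri--Lang conjecture. The property in question was introduced by Corvaja and Zannier \cite{CZ}.

\begin{definition}
Let $X$ be a normal variety over a field $K$ of characteristic zero.
\begin{enumerate}
\item A \emph{ramified cover} of $X$ is a finite surjective morphism $Y\to X$, with $Y$ integral and normal, which fails to be unramified.
\item The variety $X$ has the \emph{weak Hilbert property over $K$} if $X(K)\setminus\bigcup_i\pi_i(Y_i(K))$ is Zariski dense in $X$ for every finite family of ramified covers $\pi_i\colon Y_i\to X$.
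\end{enumerate}
\end{definition}

Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} showed that an abelian variety over a finitely generated extension of $\QQ$ has this property after a finite extension. The same is expected over every Hilbertian field of characteristic zero \cite[Conjecture~1.2]{J}. Javanpeykar \cite{J} settled the case of a \emph{function field over $k$}, that is, a finitely generated extension of $k$ of positive transcendence degree.

\begin{alphtheorem}[Javanpeykar]\label{thm:main}
Let $k$ be a field of characteristic zero and $K$ a function field over $k$. For every abelian variety $A$ over $K$, there is a finite extension $L/K$ over which $A_L$ has the weak Hilbert property.
\end{alphtheorem}

The proof in \cite{J} splits $A$ into traceless and constant factors. It treats these with two theorems of Xie and Yuan on the geometric Bombieri--Lang conjecture \cite{XY1,XY2}, together with theorems of Kawamata \cite{Kawamata} and Yamanoi \cite{Yamanoi}. The factors are then reassembled by a product theorem, which rests on a Chevalley--Weil theorem. Gao \cite{Gao} has since proved the geometric Bombieri--Lang conjecture for all varieties finite over an abelian variety, by combining the method of Xie and Yuan with Nevanlinna theory and birational geometry.

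The proof below uses none of these results. It needs no heights, no value distribution theory and no decomposition of $A$. Its ingredients are the theorems of Montel, Baire and Kronecker, and purity of the branch locus.

\subsection{The case of elliptic curves}
The mechanism is easiest to see in dimension one.

\begin{example}
Let $\mathcal{E}\to C$ be an elliptic scheme over a smooth complex curve, isotrivial or not. Let $P$ be a section which crosses the zero section transversally at some point. For a suitable nearby point $c$, the magnified multiples $z\mapsto (nP)(c+z/n)$ converge, along subsequences, to a universal covering map $\CC\to\mathcal{E}_c$ (Lemma~\ref{lem:rescale}). Suppose that infinitely many $nP$ lift to a fixed ramified cover of the generic fibre. Then such a limit lifts to the specialization of this cover at $c$ (Lemma~\ref{lem:montel}). But this specialization has genus at least two, so it receives no non-constant holomorphic map from $\CC$.
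\end{example}

\subsection{Outline of proof of Theorem \ref{thm:main}}
We construct a single point whose multiples eventually avoid any given cover.

\begin{alphtheorem}\label{thm:point}
Let $K$ and $A$ be as in Theorem~\ref{thm:main}. There is a point $P\in A(\overline{K})$ with the following property. Let $L\subset\overline{K}$ be a finite extension of $K(P)$, let $Y$ be a normal variety over $L$, and let $\pi\colon Y\to A_L$ be a finite morphism. If $nP\in\pi(Y(L))$ for infinitely many integers $n$, then $\pi$ is \'etale.
\end{alphtheorem}

In higher dimension, the magnified multiples of a section converge to lines, and we choose $P$ so that these lines are of the following kind.

\begin{definition}
Let $X$ be a complex abelian variety. A vector $v\in\Lie X$ is \emph{irrational} if $\exp(\CC v)$ is dense in $X$ for the Euclidean topology. A \emph{dense line} in $X$ is a map $\CC\to X$ of the form $z\mapsto x+\exp(zv)$, with $x\in X$ and $v$ irrational.
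\end{definition}

\begin{alphtheorem}\label{thm:line}
Let $\pi\colon Y\to X$ be a finite morphism from a normal complex variety to a complex abelian variety. If some dense line in $X$ lifts to $Y$, then $\pi$ is \'etale.
\end{alphtheorem}

It is Euclidean density, as opposed to Zariski density, which makes this easy. The number of lifts of a line is semicontinuous under translation. Since all translates are dense, this number is constant, and this leaves no room for ramification. We prove Theorem~\ref{thm:line} in Section~\ref{sec:lines} and apply it to multiples of a section in Section~\ref{sec:schemes}. In Section~\ref{sec:final} we obtain $P$ from any curve with a well-chosen tangent direction in a model of $A$, and deduce Theorems~\ref{thm:point} and~\ref{thm:main}.

The idea of rescaling sections of an abelian scheme to obtain lines in a fibre, and of following the limit in a finite cover, belongs to Xie and Yuan \cite{XY2}. The convergence in Lemma~\ref{lem:rescale} is an easy case of their Theorem~3.1, the vector $v(c)$ in our proof is given by their transfer map, and they too use real analyticity to move $c$. The observation that a lift through the ramification divisor forces tangency to the branch divisor is central to \cite{Gao}. The statement of Theorem~\ref{thm:line} is a special case of the deep degeneracy theorem of Noguchi, Winkelmann and Yamanoi \cite{NWY}, combined with \cite{Kawamata}. Entire curves which do not lift were studied as an analogue of the weak Hilbert property in \cite{CW,Kollar}. Our contribution is the choice of $P$ and the elementary proof of Theorem~\ref{thm:line}. Since we choose the point, we do not recover the complementary results on arbitrary dense subsets in \cite[Theorems~B and~C]{J}.

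\begin{con}
Varieties, and in particular curves, are separated, of finite type and geometrically integral. For complex varieties, topological terms refer to the Euclidean topology unless we write ``Zariski''. A \emph{lift} of a holomorphic map $f$ along $\pi$ is a holomorphic map $h$ with $\pi\circ h=f$. We use \emph{Kronecker's theorem} in the following form: a real subspace of $\RR^r$ has dense image in $\RR^r/\ZZ^r$ if and only if it is orthogonal to no nonzero $m\in\ZZ^r$.
\end{con}

\section{Dense lines in complex abelian varieties}\label{sec:lines}

We first record that lifts along a finite morphism pass to the limit.

\begin{lemma}[Limits of lifts]\label{lem:montel}
Let $\pi\colon Y\to X$ be a finite morphism of complex varieties. Let $h_j\colon\{|z|<r_j\}\to Y$ be holomorphic maps, with $r_j\to\infty$, such that $\pi\circ h_j$ converges locally uniformly to $f\colon\CC\to X$. Then a subsequence of $(h_j)$ converges locally uniformly to a lift of $f$.
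\end{lemma}

\begin{proof}
Cover $\CC$ by countably many open discs $W$ such that $f(\overline{W})$ lies in an affine Zariski open subset $V\subset X$, depending on $W$. For large $j$, the sets $\pi(h_j(W))$ lie in a fixed compact subset of $V$. As $\pi$ is finite, the sets $h_j(W)$ then lie in a fixed compact subset of the affine variety $\pi^{-1}(V)$. Apply Montel's theorem to the coordinates of $h_j|_W$ and take a diagonal subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The image of $\pi$ is closed and contains a dense line, so $\pi$ is surjective. Let $U\subset X$ be a non-empty Zariski open subset over which $\pi$ is \'etale. Let $v$ be the direction of the given line. For $x\in X$, put $\ell_x(z)=x+\exp(zv)$ and let $N(x)$ be the number of lifts of $\ell_x$. Translating the variable $z$ shows that $N$ is constant along each line $\ell_x(\CC)$. The set
\[
F=\{y\in Y : \ell_{\pi(y)}\text{ has a lift $h$ with }h(0)=y\}
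\]
is closed by Lemma~\ref{lem:montel}. If $x\in U$, then a lift $h$ of $\ell_x$ is determined near $0$ by $h(0)$, and hence everywhere by the identity theorem. Thus
\[
N(x)=\#\bigl(F\cap\pi^{-1}(x)\bigr)\qquad\text{for }x\in U.
\]

We claim that $F=Y$. Fix $x\in U$, and let $W\subset U$ be an evenly covered open neighbourhood of $x$. Since $F$ is closed, we can shrink $W$ so that $F$ meets only the $N(x)$ sheets passing through $F\cap\pi^{-1}(x)$. Then $N\leq N(x)$ on $W$. Every line $\ell_{x'}(\CC)$ is dense, so it meets $W$, and therefore $N\leq N(x)$ on all of $X$. As $x\in U$ was arbitrary, $N$ is constant on $U$, and its value is positive because some line lifts. In particular, $F$ has $N(x)$ points above every point of $W$, so it contains those $N(x)$ sheets entirely. Hence $F\cap\pi^{-1}(U)$ is a non-empty open and closed subset of $\pi^{-1}(U)$. Since $Y$ is irreducible, $\pi^{-1}(U)$ is connected and dense in $Y$. The claim follows.

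Identify each tangent space of $X$ with $\Lie X$. Differentiating a lift through $y$, we find that
\begin{equation}\label{eq:tangent}
v\in d\pi_y(T_yY)\qquad\text{for every smooth point }y\in Y.
\end{equation}
Suppose that $\pi$ is not \'etale. As $Y$ is normal and $X$ is smooth, the non-\'etale locus of $\pi$ contains a prime divisor $R\subset Y$, by purity \cite[Th\'eor\`eme~X.3.1]{SGA1}. Put $D=\pi(R)$. At a general point $y$ of $R$, both $Y$ and $R$ are smooth and $R\to D$ is \'etale. The image of $d\pi_y$ is then a proper subspace of $\Lie X$ containing the hyperplane $T_{\pi(y)}D$, so it equals this hyperplane. By \eqref{eq:tangent}, the invariant vector field $v$ is tangent to $D$ along a non-empty smooth open subset of $D$. For $x$ in this subset, its integral curve $\ell_x(z)$ lies in $D$ for small $z$, and hence for all $z$. This contradicts the density of $\ell_x(\CC)$.
\end{proof}

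\section{Abelian schemes over complex curves}\label{sec:schemes}

In this section, $C$ is a smooth complex curve, $\cA\to C$ is an abelian scheme of relative dimension $g\geq1$, and $P\colon C\to\cA$ is a section.

\begin{definition}
If $P$ vanishes at $o\in C$, then the differentials at $o$ of $P$ and of the zero section differ by a linear map $T_oC\to\Lie\cA_o$. We call $o$ an \emph{irrational zero} of $P$ if the image of this map is spanned by an irrational vector.
\end{definition}

A cover may degenerate at $o$, so we need dense lines in other fibres as well.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $o$ be an irrational zero of $P$, and let $\Delta\subset C$ be a small coordinate disc centred at $o$. There is a dense subset $S\subset\Delta$ with the following property. If $c\in S$, then every infinite set of integers contains a sequence, with $|n|\to\infty$, along which the maps
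\[
z\longmapsto (nP)(c+z/n)
\]
converge locally uniformly on $\CC$ to a dense line in $\cA_c$.
\end{lemma}

\begin{proof}
Trivialize $\Lie(\cA/C)$ over $\Delta$. The maps $\exp_t\colon\CC^g\to\cA_t$ form a holomorphic covering $\Delta\times\CC^g\to\cA|_\Delta$. The kernel of $\exp_t$ is $\Omega(t)\ZZ^{2g}$, for a holomorphic $g\times2g$ matrix $\Omega$ such that each $\Omega(t)\colon\RR^{2g}\to\CC^g$ is bijective. With $\TT=\RR^{2g}/\ZZ^{2g}$, we get a homeomorphism
\[
\Phi\colon\Delta\times\TT\to\cA|_\Delta,\qquad \Phi(t,x)=\exp_t(\Omega(t)x).
\]
Write $P(t)=\exp_t(u(t))$, with $u$ holomorphic and $u(0)=0$. Define the real analytic map $\beta\colon\Delta\to\RR^{2g}$, known as the Betti map of $P$, by $u(t)=\Omega(t)\beta(t)$. Differentiating this equation at $c\in\Delta$ in the direction $z\in\CC$ gives
\begin{equation}\label{eq:betti}
\Omega(c)\,d\beta_c(z)=z\,v(c),\qquad\text{where } v(c)=u'(c)-\Omega'(c)\beta(c).
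\end{equation}

Let $S$ be the set of $c$ for which $v(c)\in\Lie\cA_c$ is irrational. By \eqref{eq:betti} and Kronecker's theorem, $c\in S$ if and only if none of the real analytic $1$-forms $d(m\cdot\beta)$, for $m\in\ZZ^{2g}\setminus\{0\}$, vanishes at $c$. We have $0\in S$, because $v(0)=u'(0)$ is irrational by hypothesis. So none of these countably many forms is identically zero, and their zero sets are closed and nowhere dense. By Baire's theorem, $S$ is dense.

Let $c\in S$. Since $\TT$ is compact, the given set of integers contains a sequence, with $|n|\to\infty$, along which $n\beta(c)$ converges to some $x$ in $\TT$. By Taylor's formula,
\[
(nP)(c+z/n)=\Phi\bigl(c+z/n,\ n\beta(c)+d\beta_c(z)+O(1/|n|)\bigr),
\]
uniformly for bounded $z$. By \eqref{eq:betti}, this tends to $\Phi(c,x)+\exp_c(z\,v(c))$, which is a dense line.
\end{proof}

\begin{corollary}\label{cor:complex}
Suppose that $P$ has an irrational zero. Let $L/\CC(C)$ be a finite extension, let $Y$ be a normal variety over $L$, and let $\pi\colon Y\to\cA_L$ be a finite morphism. If $nP\in\pi(Y(L))$ for infinitely many integers $n$, then $\pi$ is \'etale.
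\end{corollary}

\begin{proof}
Choose a smooth curve $C'$ with function field $L$ which is \'etale over $C$. After shrinking $C'$, the morphism $\pi$ extends to a finite morphism of complex varieties $\Pi\colon\cY\to\cA\times_CC'$. Then $\cY\to C'$ is proper and flat. Having a geometrically integral and geometrically normal fibre is an open condition on the base of such a morphism \cite[Th\'eor\`eme~12.2.4]{EGA}. So we may assume that all fibres of $\cY\to C'$ are normal varieties.

The image of $C'$ in $C$ is cofinite, so it contains a point $c$ of the set $S$ of Lemma~\ref{lem:rescale}. Identify a small disc around $c$ with a disc in $C'$ lying above it. If $y_n\in Y(L)$ maps to $nP$, then $y_n$ extends by properness to a section of $\cY\to C'$, and $z\mapsto y_n(c+z/n)$ is a lift of $z\mapsto(nP)(c+z/n)$. By Lemmas~\ref{lem:rescale} and~\ref{lem:montel}, a dense line in $\cA_c$ lifts to $\cY$, and hence to $\cY_c$. By Theorem~\ref{thm:line}, the morphism $\cY_c\to\cA_c$ is \'etale.

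As $\cY$ is flat over $C'$, the fibrewise criterion shows that $\Pi$ is \'etale at every point of $\cY_c$. The non-\'etale locus of $\Pi$ therefore has Zariski closed image in $C'$ not containing $c$. Thus it misses the generic fibre.
\end{proof}

\section{Abelian varieties over function fields}\label{sec:final}

It remains to find a section with an irrational zero. Almost every complex vector is irrational, but the field of constants may be as small as $\overline{\QQ}$, so we construct such a vector by hand.

\begin{lemma}[Existence of irrational zeros]\label{lem:exist}
Let $k_0\subset\CC$ be an algebraically closed field, and let $\cA\to B$ be an abelian scheme of relative dimension $g\geq1$ over a smooth curve over $k_0$. There are a smooth curve $C$ over $k_0$, a dominant morphism $C\to B$, and a section $P$ of $\cA\times_BC\to C$ whose base change to $\CC$ has an irrational zero.
\end{lemma}

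\begin{proof}
Fix $b\in B(k_0)$ and a $k_0$-basis $e_1,\dots,e_g$ of $\Lie\cA_b$. We first find $\theta\in\overline{\QQ}\subset k_0$ such that
\[
v=e_1+\theta e_2+\dots+\theta^{g-1}e_g
\]
is irrational in $\Lie\cA_{b,\CC}$. The $2g$ real coordinates with respect to a basis of the period lattice are the real parts of $\CC$-linear forms $\lambda_1,\dots,\lambda_{2g}$ on $\Lie\cA_{b,\CC}$. By Kronecker's theorem, $v$ is irrational if and only if $\sum_im_i\lambda_i(v)\neq0$ for all nonzero $m\in\ZZ^{2g}$. The form $\sum_im_i\lambda_i$ is nonzero, because its real part is. So its value at $v$ is the value at $\theta$ of a nonzero polynomial of degree less than $g$ over the field $E$ generated by the numbers $\lambda_i(e_j)$. It therefore suffices that $[E(\theta):E]\geq g$. Since $E$ is finitely generated, $E_0=E\cap\overline{\QQ}$ is a number field, and the minimal polynomial of $\theta$ over $E$ has coefficients in $E_0$. Thus any $\theta$ of degree at least $g$ over $E_0$ will do.

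Let $o$ be the origin of $\cA_b$. The zero section gives a splitting $T_o\cA=T_bB\oplus\Lie\cA_b$. Choose a nonzero $\xi\in T_bB$. Since $\cA$ is smooth of dimension $g+1$, suitable local parameters at $o$ cut out a smooth locally closed curve $C\subset\cA$ through $o$ with tangent vector $(\xi,v)$. The projection $C\to B$ is dominant because $\xi\neq0$. The inclusion $C\to\cA$ defines a section $P$ of $\cA\times_BC$ vanishing at $o$, and the associated map $T_oC\to\Lie\cA_b$ sends $(\xi,v)$ to $v$.
\end{proof}

Theorem~\ref{thm:point} now follows by the Lefschetz principle.

\begin{proof}[Proof of Theorem \ref{thm:point}]
We may assume that $A\neq0$. After adjoining to $k$ all but one element $t$ of a transcendence basis of $K/k$, we may also assume that $K$ is finite over $k(t)$. Let $\overline{k}$ be the algebraic closure of $k$ in $\overline{K}$. Every finite subset of $\overline{K}$ is algebraic over $k_0(t)$ for some countable algebraically closed subfield $k_0\subset\overline{k}$. Hence there are such a field $k_0$, a smooth curve $B$ over $k_0$ with $k_0(t)\subset k_0(B)\subset\overline{K}$, an abelian scheme $\cA\to B$, and an isomorphism of abelian varieties $\cA_{\overline{K}}\cong A_{\overline{K}}$. Fix an embedding $\iota\colon k_0\to\CC$, and let $C$ and $P$ be as in Lemma~\ref{lem:exist}. Embedding $k_0(C)$ in $\overline{K}$ over $k_0(B)$, we regard $P$ as a point of $A(\overline{K})$.

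Let $\pi\colon Y\to A_L$ be as in the statement, and choose $y_n\in Y(L)$ above $nP$ for infinitely many $n$. Let $\overline{k}(t,s)\subset\overline{K}$ be a finite extension of $\overline{k}(t)$ which contains $L$ and $k_0(C)$, and over which the above isomorphism is defined. Our data involve only countably many elements of this field. So there is a countable algebraically closed field $k_1$, with $k_0\subset k_1\subset\overline{k}$, such that $L_1=k_1(t,s)$ is finite over $k_1(t)$, contains $k_0(C)$, and is a field of definition for $Y$, $\pi$ and all the $y_n$. As $t$ is transcendental over $k_1$, the field $L_1$ is the function field of a curve $C_1$ over $k_1$ which dominates $C_{k_1}$.

Since $k_1$ is countable, $\iota$ extends to an embedding $k_1\to\CC$. By Corollary~\ref{cor:complex}, the model of $\pi$ over $L_1$ becomes \'etale over $\CC(C_1)$. Here we use that, in characteristic zero, being a normal variety is unaffected by extending the ground field. The same holds for being \'etale, so $\pi$ is \'etale.
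\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A point has no ramified covers, so we may assume that $A\neq0$. Let $P$ be as in Theorem~\ref{thm:point}, and put $L=K(P)$. The identity component of the Zariski closure of $\ZZ P$ is an abelian subvariety of $A_L$ containing $nP$ for infinitely many $n$. By Theorem~\ref{thm:point}, its inclusion in $A_L$ is \'etale. Hence $\ZZ P$ is Zariski dense.

Let $\pi_i\colon Y_i\to A_L$ be finitely many ramified covers. We may discard those with $Y_i(L)=\emptyset$. Each remaining $Y_i$ is normal and connected and has a rational point, so it is geometrically integral. By Theorem~\ref{thm:point}, the set $A(L)\setminus\bigcup_i\pi_i(Y_i(L))$ contains all but finitely many elements of $\ZZ P$. It is therefore Zariski dense.
\end{proof}

\end{document}
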